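\documentclass[aps,amsmath,amssymb,nofootinbib,onecolumn]{revtex4-1}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sP}{\mathsf P}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{Long-Range Order in the Three-Body Constrained Lattice Bose Gas:\\ Existence of the Dimer and Atomic Superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ground states of the attractive Bose-Hubbard model with at most two atoms per site. Approximate field theories and simulations predict that this model has an atomic superfluid, and at stronger attraction a dimer superfluid without an atomic condensate. Here we prove that both phases exist on the hypercubic lattice in every dimension $d\ge3$, in the thermodynamic limit. First, we show that atomic correlations decay exponentially for $|U|>8Jz$, at every chemical potential and in every dimension. Second, we show that at small density of dimers or di-holes and sufficiently strong attraction, the dimers have off-diagonal long-range order, with a condensate fraction bounded below independently of the density. Third, we establish atomic long-range order near maximal filling at weak attraction. The ground state therefore undergoes a quantum phase transition between the two regimes. The Hamiltonian contains only nearest-neighbour single-atom hopping, and no particle-hole symmetry is used.
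\end{abstract}

\maketitle

\section{Introduction}

Strong three-body loss in an optical lattice suppresses triple occupation, and leads to a Bose-Hubbard model with at most two atoms per site \cite{Daley}. Since the constraint prevents collapse, the onsite attraction can be made large. One then expects a transition from an atomic superfluid (ASF) to a dimer superfluid (DSF), in which pairs condense while single atoms do not. This is a lattice analog of the transition proposed for resonant Bose gases \cite{Feshbach}.

The phase diagram was analyzed by Diehl, Baranov, Daley and Zoller \cite{Diehl}, who computed fluctuation corrections to the phase border, the strong coupling behavior and the nature of the transition. Their theory is an expansion about a state in which the condensate is present from the outset. An effective potential study \cite{LeeYang} and quantum Monte Carlo simulations on the square lattice \cite{BW} have since refined the picture. To our knowledge, however, long-range order has not been proved in either phase. The standard proofs for lattice bosons rest on reflection positivity \cite{RP}, and need a particle-hole symmetry that this model lacks. Very recently, condensation was proved for the dilute hard-sphere gas \cite{HS}, and pair order for the half-filled, strongly attractive fermionic Hubbard model \cite{Neel}. Neither result covers our problem. The dimers considered here dissociate constantly, can exchange atoms with one another, and might bind into larger clusters.

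In this paper we derive both kinds of order from the microscopic Hamiltonian. First, we bound the ASF-DSF border by $|U_c|\le 8Jz$, where $z=2d$ is the coordination number. Second, and this is the main result, we prove dimer long-range order at strong coupling, both near zero and near maximal filling. Third, we prove atomic long-range order at weak coupling near maximal filling.

The passage from local estimates to long-range order follows the strategy of Ref.~\cite{HS}. One shows that most cells contain movable trajectories, freezes all other trajectories, and shifts particles along a random route that avoids the unusable cells. The normalizations then cancel in a second moment. That strategy builds on unpredictable paths \cite{BPP} and on earlier uses of path averaging \cite{PeresSly,Sync}. Our contribution is the control of composite, attractively bound particles that makes it applicable here. We give the whole argument in the form we need, and use no result of Ref.~\cite{HS} as an input.

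The paper is organized as follows. Sec.~\ref{sec:WL} states the results and introduces the world-line description. In Sec.~\ref{sec:border} we bound the phase border. Sec.~\ref{sec:strong} contains the local estimates at strong coupling, and in Sec.~\ref{sec:long} we deduce dimer long-range order. The atomic superfluid is treated in Sec.~\ref{sec:ASF}, and we conclude in Sec.~\ref{sec:concl}.

\section{World-Line Description of the Many-Body Problem}
\label{sec:WL}

In this section we fix the model and state our results precisely. We then derive a bound on the world lines of unpaired atoms, which is used both for the phase border and in the strong coupling analysis.

\subsection{Model and Results}

On the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, $L\ge3$, we consider
\begin{equation}
H=-J\sum_{\langle xy\rangle}(a_x^\dag a_y+a_y^\dag a_x)+\sum_x\Big[\frac U2\,n_x(n_x-1)-\mu n_x\Big],\qquad a=|0\rangle\langle1|+\sqrt2\,|1\rangle\langle2|,
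\end{equation}
with $J>0$ and $U=-u\le0$. Each bond is counted once. A ground state minimizes $H$ over all particle numbers. We write $n$ for its filling, and define the condensate densities
\begin{equation}
\rho_1=L^{-2d}\sum_{x,y}\langle a_x^\dag a_y\rangle,\qquad \rho_2=L^{-2d}\sum_{x,y}\langle a_x^{\dag2}a_y^2\rangle .
\end{equation}
The following statements hold for every ground state.

\smallskip\noindent\textbf{(I) Absence of atomic order.} For all $d$, $L$ and $\mu$, and $|U|>8Jz$,
\begin{equation}\label{decay}
0\le\langle a_x^\dag a_y\rangle\le2\,(8Jz/|U|)^{|x-y|_1}.
\end{equation}

\noindent\textbf{(II) Dimer superfluid.} Let $d\ge3$. There are positive constants $m_0,c_*,C_*$, depending only on $d$, with the following property. For each $0<m\le m_0$ there is $\varepsilon_0(m)>0$ such that, if
\begin{equation}\label{muDSF}
J/|U|\le\varepsilon_0(m),\qquad \mu=U/2\mp(2z-m)J^2/|U| ,
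\end{equation}
then for all sufficiently large $L$
\begin{equation}\label{main}
\rho_2\ge c_*m,\qquad c_*m\le\bar n\le C_*m .
\end{equation}
Here $\bar n=n$ for the upper sign (dimers), and $\bar n=2-n$ for the lower sign (di-holes).

\smallskip\noindent\textbf{(III) Atomic superfluid.} Let $d\ge3$, $0<m\le m_0$, $|U|\le mJ$ and $\mu=U+2J(z-m)$. Then for all sufficiently large $L$ we have $\rho_1\ge c_*m$ and $c_*m\le2-n\le C_*m$.
\smallskip

The threshold $\varepsilon_0$ can be chosen uniformly for $m$ in compact subsets of $(0,m_0]$. Hence (II) and (III) each cover an open region of the $(\mu/J,U/J)$ plane. The limit $L\to\infty$ is taken at fixed couplings.

\subsection{Lines of Single Atoms}

All our observables conserve the particle number. At fixed particle number, the off-diagonal elements of $H$ are nonpositive and connect all configurations $\eta\in\{0,1,2\}^\Lambda$. By the Perron-Frobenius theorem it suffices to treat a normalized ground state $\Psi(\eta)\ge0$ of definite particle number, with energy $E_0$. Expanding $e^{-sH}$ in the hopping defines a stationary process $\eta_s$, whose probabilities and expectations we denote by $\PP$ and $\E$. A trajectory on $[s_0,s_1]$ has probability
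\begin{equation}\label{FK}
\Psi(\eta_{s_0})\Psi(\eta_{s_1})\,e^{E_0(s_1-s_0)}\,\W(d\eta).
\end{equation}
The weight $\W$ is the product of the hopping amplitudes of the jumps, times $\exp[-\int ds\sum_xe(\eta_s(x))]$, where
\begin{equation}
e(k)=\frac u2\,\delta_{k,1}+\frac\nu2\,k,\qquad \nu=U-2\mu .
\end{equation}

A jump changes the parity of both sites involved. The time intervals during which a site is singly occupied, which we call segments, are therefore joined by the jumps into disjoint \emph{lines}.

Let us prescribe $r$ jumps, by bond and time, and non-overlapping pieces of segments of total length $\ell$. We claim that the probability density for all of them to occur is at most
\begin{equation}\label{line}
(2J)^r\,e^{-u\ell/2}.
\end{equation}
Indeed, summing over all other jumps gives the expectation in $\Psi$ of a time-ordered product. Each prescribed jump contributes $\kappa_{xy}=J(a_x^\dag a_y+a_y^\dag a_x)$, which has norm $2J$. Between consecutive prescribed times a set $F$ of sites is frozen in $|1\rangle$, and the evolution is generated by $|F|e(1)+H_{\Lambda\setminus F}-E_0$. A trial state with $F$ empty or full shows that $E_0\le H_{\Lambda\setminus F}+|F|\min\{e(0),e(2)\}$. Since $e(1)-\min\{e(0),e(2)\}\ge u/2$, the generator is at least $|F|u/2$. Taking operator norms gives \eqref{line}. In particular, for $u>0$ all segments are finite.

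\section{ASF--DSF Phase Border}
\label{sec:border}

We now prove (I) by following a single line. A related argument for fermions appears in Ref.~\cite{MottGap}.

For $x\ne y$, insert $a_x^\dag a_y$ at time zero. Then $\langle a_x^\dag a_y\rangle$ is the total mass of a positive measure on trajectories, in which lines have open ends at $(x,0)$ and $(y,0)$ only. The line starting from $(y,0)$ either ends at $(x,0)$ or never ends. In both cases it has at least $r=|x-y|_1$ jumps.

We apply \eqref{line} to its first $r$ segments and jumps, with an extra factor $\|a_x^\dag a_y\|\le2$. Each segment runs up or down in time and contributes $\int ds\,e^{-u|s|/2}=4/u$. Each jump contributes $2J$ and has $z$ possible directions. This gives \eqref{decay}, which is trivial for $x=y$.

Thus $\rho_1=O(L^{-d})$ for $|U|>8Jz$. For comparison, the mean field border $|U_c|=2Jz(\sqrt{1-n/2}+\sqrt n)^2$ \cite{Daley,Diehl} has maximum $6Jz$. The simulations of Ref.~\cite{BW} give $|U_c|\approx4.6Jz$ on the square lattice at $\mu=U/2$.

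\section{Many-Body Physics in the Strong Coupling Regime}
\label{sec:strong}

In this section we show that, on the scale of the healing length, almost every region contains many dimers that move nearly freely. We first bound the local density, which excludes clustering. We then estimate the cost of removing and adding dimer trajectories, and finally combine these estimates.

We treat the upper sign in \eqref{muDSF}. Exchanging $|0\rangle$ and $|2\rangle$ reverses the sign of $\nu$. It also interchanges the amplitudes $J$ and $2J$ with which a single atom moves through empty and full sites. We use only an upper bound on these amplitudes, so the same proof covers the lower sign.

We set $\varepsilon=J/u$ and choose units with $2J^2/u=1$, so that
\begin{equation}
J=\frac1{2\varepsilon},\qquad u=\frac1{2\varepsilon^2},\qquad\nu=2z-m .
\end{equation}
The scales of the problem are
\begin{equation}
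B=\lceil R/\sqrt m\,\rceil,\qquad M=mB^d,\qquad T_1=\beta/m,\qquad T=\tau/m,
\end{equation}
with constants $R\ge1$ and $0<\tau\le\beta/2$. Since $d\ge3$, we have $M\to\infty$ as $m\to0$. All constants are fixed first. Then $m$ is taken small, then $\varepsilon\le m^2$ small, and finally $L$ large. The letters $C$ and $c_d$ denote positive constants that depend only on $d$ and may change from line to line.

We tile $\Lambda$ by cells $Q_c$ with sides $B$ or $B+1$. Distances between cells are measured in the maximum norm of the cell lattice, and $Q_c^r$ is the union of the cells within distance $r$ of $c$.

\subsection{Bound on the Local Density}
\label{sec:density}

For a nonempty set $S$ of cells with centers $x_c$, define
\begin{equation}
\theta_x=\theta_0\sum_{c\in S}\sum_{v\in L\mathbb Z^d}\exp\Big(-\sqrt{1+|x-x_c+v|^2/B^2}\Big),\qquad N_\theta=\sum_x\theta_xn_x .
\end{equation}
The constant $\theta_0=\theta_0(d)$ is chosen so that $\theta$ is uniformly small. We have $\sum_x\theta_x\le CB^d|S|$, and the first and second differences of $\theta$ are bounded by $C\theta_x/B$ and $C\theta_x/B^2$. We will show that, for some $\lambda_0=\lambda_0(d)>0$,
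\begin{equation}\label{dens}
\langle e^{\lambda N_\theta}\rangle\le e^{C\lambda M|S|},\qquad0\le\lambda\le\lambda_0 .
\end{equation}

\emph{Effective Hamiltonian.} Let $n_{1,x}$ and $n_{2,x}$ project on single and double occupation, and let $b=|0\rangle\langle2|$. Split $\sum_{\langle xy\rangle}\kappa_{xy}=J(K_0+K_++K_-)$, where $K_0$ conserves $N_1=\sum_xn_{1,x}$ and $K_\pm$ changes it by $\pm2$. The Schrieffer-Wolff transformation \cite{SW} with generator $G=\varepsilon(K_--K_+)$ gives
\begin{equation}
\tilde H=e^GHe^{-G}=\frac u2N_1+\frac\nu2\sum_xn_x-JK_0-J[G,K_0]-\frac12[K_-,K_+]+\sum_ZR_Z .
\end{equation}
The remainder consists of nested commutators supported on connected sets $Z$. A given bond starts at most $C^kk!$ nonzero commutators of order $k$, so the series converges and $\sum_{Z\ni x}\|R_Z\|\le CJ\varepsilon^2\le C\varepsilon$. Evaluating the second order terms between states without single atoms, we obtain
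\begin{align}
\tilde H&=H_{\rm eff}+\frac u2N_1-JK_0+\sum_ZW_Z+\sum_ZR_Z,\\
H_{\rm eff}&=\sum_{\langle xy\rangle}\big[(b_x-b_y)^\dag(b_x-b_y)+2n_{2,x}n_{2,y}\big]-m\sum_xn_{2,x}.
\end{align}
Here $H_{\rm eff}$ is the second order Hamiltonian of Ref.~\cite{Diehl}. The $W_Z$ act on at most three connected sites and have norm at most $C$. They satisfy $P_ZW_ZP_Z=0$, where $P_Z$ projects on states with no singly occupied site in $Z$.

\emph{Localization.} Put $\chi_x=\sqrt{1-\theta_x}$. Let $\D$ be the product of the onsite channels with Kraus operators
\[
|0\rangle\langle0|+\chi_x(n_{1,x}+n_{2,x}),\qquad\sqrt{\theta_x}\,|0\rangle\langle1|,\qquad\sqrt{\theta_x}\,|0\rangle\langle2| ,
\]
acting on observables. It is positive and unital, so $\D\tilde H\ge E_0$ and
\begin{equation}\label{channel}
\tilde H-E_0\ge\tilde H-\D\tilde H .
\end{equation}
For $O$ supported on $Z$ we have $\|O-\D O\|\le C\|O\|\sum_{x\in Z}\theta_x$. The remainder thus contributes at least $-C\varepsilon\sum_x\theta_x$ to \eqref{channel}.

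The Kraus operators preserve the range of $P_Z$. The contribution of a bond of $JK_0$ therefore annihilates this range, and is at least $-CJ\theta_x(1-P_Z)$. The contribution of $W_Z$ vanishes between two factors $P_Z$, and by the Schwarz inequality is at least $-C\theta_x[\varepsilon^{-1}(1-P_Z)+\varepsilon]$. Since $1-P_Z\le\sum_{x\in Z}n_{1,x}$ and $u\gg\varepsilon^{-1}$, the terms with $1-P_Z$ are absorbed by half of $\frac u2(N_1-\D N_1)=\frac u2\sum_x\theta_xn_{1,x}$.

Finally, $\D b_x=\chi_xb_x$ and $\D n_{2,x}=\chi_x^2n_{2,x}$. With $\Delta$ the lattice Laplacian, this gives
\begin{equation}\label{eff}
H_{\rm eff}-\D H_{\rm eff}\ge\sum_{\langle xy\rangle}(1-\chi_x\chi_y)(b_x-b_y)^\dag(b_x-b_y)+\sum_x(\chi_x\Delta\chi_x-m\theta_x)\,n_{2,x}.
\end{equation}
Here $1-\chi_x\chi_y\ge(\theta_x+\theta_y)/2$ and $|\chi_x\Delta\chi_x|\le Cm\theta_x$.

\emph{Repulsion.} We use a lattice form of Dyson's argument \cite{Dyson}. For $d\ge3$ the effective resistance between two sites of a cube is bounded independently of its side $\ell$ \cite{LP}. A function $g$ that vanishes somewhere in such a box $Q$ therefore obeys $\sum_Q|g|^2\le C\ell^d\sum_Q|\nabla g|^2$. Apply this to $g(x)=(b_x\phi)(\eta)$, for any state $\phi$ and each $\eta$ with a doubly occupied site in $Q$. Summing over $\eta$ gives
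\begin{equation}\label{dyson}
\sum_{\langle xy\rangle\subset Q}(b_x-b_y)^\dag(b_x-b_y)\ge c_d\,\ell^{-d}\Big(\sum_{x\in Q}n_{2,x}-1\Big).
\end{equation}
We tile $\Lambda$ with boxes of sides $\ell$ or $\ell+1$, where $\ell^{-d}/m$ is of the order of a large constant. Then $\ell\ll B$, so $\theta$ varies by less than a factor of two in each box. The first sum in \eqref{eff} now dominates the second, and we obtain
\begin{equation}\label{dressed}
\tilde H-E_0\ge\sum_x\theta_x\Big(m\,n_{2,x}+\frac u4n_{1,x}\Big)-CmM|S| .
\end{equation}

To return to the original frame, note that $e^Gn_xe^{-G}=n_x+O(\varepsilon)$ and $e^G\kappa_{xy}e^{-G}=\kappa_{xy}+[G,\kappa_{xy}]+O(\varepsilon)$. The Schwarz inequality gives $\kappa_{xy}\le C\sum_{v=x,y}(u\,n_{1,v}+n_{2,v})$. The commutator is local, has norm at most $C$ and annihilates the local vacuum, so it is bounded by $C$ times the nearby particle number. Hence
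\begin{equation}\label{bare}
H-E_0\ge c_d\,m\Big(N_\theta+\sum_{\langle xy\rangle}\theta_x\kappa_{xy}\Big)-CmM|S| .
\end{equation}

\emph{Exponential weights.} As in Agmon's method \cite{Agmon}, let $\langle\cdot\rangle_\lambda$ refer to the normalized state proportional to $e^{\lambda N_\theta}\Psi$. This state is nonnegative, so $\langle\kappa_{xy}\rangle_\lambda\ge0$. The eigenvalue equation gives
\begin{equation}
\langle H-E_0\rangle_\lambda=\sum_{\langle xy\rangle}\big[\cosh\lambda(\theta_x-\theta_y)-1\big]\langle\kappa_{xy}\rangle_\lambda\le C\lambda^2m\sum_{\langle xy\rangle}\theta_x\langle\kappa_{xy}\rangle_\lambda .
\end{equation}
For small $\lambda$, comparison with \eqref{bare} yields $\langle N_\theta\rangle_\lambda\le CM|S|$. Integrating over $\lambda$ proves \eqref{dens}. Taking for $S$ the set of all cells and using Jensen's inequality, we also obtain $n\le Cm$.

\subsection{Removing and Adding Dimers}
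\label{sec:paths}

A closed line with two jumps is a process $(2,0)\to(1,1)\to(2,0)$ or $(0,2)$ on one bond. We call it a \emph{loop} if its time interval contains none of the times $0,\pm T,\pm T_1$. Every other line is a \emph{defect}. A \emph{dimer path} $w$ is the history of two atoms that start on a common site and take part only in loops. Its time interval is $[-T_1,T_1]$ unless stated otherwise. Two trajectories \emph{meet} if they occupy a common site at a common time.

If $w$ is a dimer path in $\eta$, it does not meet $\eta'=\eta-w$. Conversely, a dimer path may be added to any $\eta'$ that it does not meet. In both cases
\begin{equation}\label{fact}
\W(d\eta)=\W(d\eta')\,\W(dw).
\end{equation}
A loop of duration $s$ has weight $2J^2e^{-us}=ue^{-us}$. On a time interval of length $s_1$, the weight $\W(dw)$ is therefore $e^{ms_1}$ times a restriction of the following probability law $\sP$. Loops start at rate $2z$, choose a bond and an outcome uniformly, and last an exponential time of mean $1/u$. The restriction is that they neither overlap nor contain one of the five times above. At fixed $m$, its probability tends to one as $\varepsilon\to0$.

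Under $\sP$, the position of the dimer, updated at the start of each loop, is a simple random walk with unit rate per direction. We write $p_s$ for its kernel. We use the standard bound $p_s\le Cs^{-d/2}$, the local limit theorem, and the invariance principle for bridges \cite{LL}.

We will also need a counting fact. If $w$ and $w'$ have at most $k\ge1$ loops each, then
\begin{equation}\label{transl}
\text{at most $20k$ lattice translates of $w$ meet $w'$.}
\end{equation}
Indeed, the set of differences between their occupied sites has at most four elements at any time, and changes at most $4k$ times.

\emph{Removal.} For an ordered $k$-tuple $X$ of sites put $b_X=\prod_{x\in X}b_x$. Let $F\ge0$ depend on $k$ distinct dimer paths of $\eta$ and on $\eta'=\eta-\sum_jw_j$. Then
\begin{equation}\label{del}
\E\sum_{w_1,\dots,w_k}F\le\sum_{X,Y}\|b_X\Psi\|\,\|b_Y\Psi\|\,\sup_{\eta'}\int_{X\to Y}F\prod_j\W(dw_j).
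\end{equation}
To see this, use \eqref{FK} and \eqref{fact}, and drop the condition that the paths do not meet. The remaining sum over $\eta'$ equals $\langle b_Y\Psi,e^{-2T_1(H-E_0)}b_X\Psi\rangle$, and $H\ge E_0$.

Now suppose that some rule, depending on $w$ alone, decides whether $w$ is counted for a cell $c$, and that counted paths visit $Q_c^2$. Let $N_c$ be the number of counted paths. Let $\zeta$ be the number of successive displacements of the walk by $B/4$. The maximal inequality and the Markov property give
\begin{equation}
\sP(\zeta\ge j)\le(C\beta/R^2)^j .
\end{equation}
A path is counted for at most $C(1+\zeta)$ cells. If it is counted for some $c\in S$, then $\theta\ge e^{-C(1+\zeta)}$ at both of its ends. Put $f(w)=\exp(\lambda\,\#\{c\in S:w\text{ is counted for }c\})-1$. By the Schur test, the kernel $(\theta_x\theta_y)^{-1/2}\int_{x\to y}f\,d\W$ has norm at most
\begin{equation}\label{sigma}
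\sigma=\lambda e^{2\beta}\sup\int d\sP\;e^{C(1+\lambda)(1+\zeta)}\,\mathbf 1[w\text{ is counted for some cell}],
\end{equation}
where the supremum runs over starting points and both time directions. We expand $\prod_w(1+f(w))$ and apply \eqref{del} and \eqref{dens}. For $\sigma\le\lambda_0$ this gives
\begin{equation}\label{count}
\E\,e^{\lambda\sum_{c\in S}N_c}\le\sum_k\frac{\sigma^k}{k!}\sum_{|X|=k}\|b_X\Psi\|^2\prod_{x\in X}\theta_x\le\langle e^{\sigma N_\theta}\rangle\le e^{C\sigma M|S|}.
\end{equation}

\emph{Addition.} Let $I_c(\eta)$ be $|Q_c|^{-1}$ times the total weight of the dimer paths that stay in $Q_c$ and do not meet $\eta$. Then
\begin{equation}\label{ins}
\E\prod_{c\in S}I_c\le1 .
\end{equation}
For the proof, let $\mathcal T$ propagate a configuration over the time $2T_1$, together with one tagged dimer in each $Q_c$, $c\in S$, which is required to follow such a path. This kernel is symmetric and nonnegative. Given their initial sites, the tagged paths can be read off from the total occupation numbers. The row sums of $\mathcal T^k$ are thus bounded by those of $e^{-2kT_1H}$, and $k\to\infty$ gives $\|\mathcal T\|\le e^{-2T_1E_0}$. The expectation of $\mathcal T$ in the product of $\Psi$ with constant wave functions on the $Q_c$ yields \eqref{ins}.

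\subsection{Supply of Dimers}
\label{sec:supply}

We call a property of cells $\delta$\emph{-rare} if, for every set $S$, the probability that all cells of $S$ have it is at most $\delta^{|S|}$. A union of $j$ such properties is $j\delta^{1/j}$-rare. We now show that, for any $\delta>0$, each of the following five properties can be made $\delta$-rare. The constants are chosen in the order $A,\beta,c_0,R,A_1,\tau$.

\emph{(a) The cell is not clean.} We call $c$ clean if two conditions hold. Every atom present in $Q_c^2$ during $[-T_1,T_1]$ belongs to a dimer path. Moreover, for $T'=T$ and $T'=T_1$, every dimer path that visits $Q_c^2$ during $[-T',T']$ has at most $AT'$ loops in that interval. We take $A\ge8z$.

Follow the dimers of $Q_c^2$ forward and backward in time. If $c$ is not clean, one of two things happens. Either, for one of the two values of $T'$, there is a chain of $k=\lceil AT'/2\rceil$ consecutive loops of one dimer in $[-T',T']$, whose first or last loop touches $Q_c^2$. Or a defect passes within distance $AT_1$ of $Q_c^2$ during $[-T_1,T_1]$.

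By \eqref{line}, a loop has weight at most $4J^2/u=2$ per bond and unit time. The total weight of the chains attached to one cell is thus at most $CB^d(8zT')^k/k!\le(C/A)^k$ for small $m$. A chain shares loops with the chains of at most $Ck$ cells. If all cells of $S$ have a chain, at least $|S|/Ck$ of them therefore have disjoint ones. By \eqref{line} this has probability at most $2^{|S|}(C/A)^{|S|/C}$, which is small for large $A$.

A defect either has two jumps and contains one of the five special times, or contains an arc of three jumps and two segments through any given point. By \eqref{line}, the weights per site are at most $CJ^2/u^2$ and $CJ^3T_1/u^2$, and both are at most $C\varepsilon T_1$. Put $L_0=C(AT_1+B)$. Cells that are $L_0$ sites apart have disjoint such pieces. The probability that all cells of $S$ have a nearby defect is then at most $(CL_0^d\varepsilon T_1)^{|S|/CL_0^d}$, which is at most $\delta^{|S|}$ for small $\varepsilon$.

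\emph{(b) The cell is clean, and fewer than $3c_0M$ dimer paths visit $Q_c$.} We choose $\beta$ with $2e^{-2\beta}\le\delta$, and $c_0=1/(240A\beta)$. Start $\sP$ from a uniform site of $Q_c$. For large $R$, with probability at least $3/4$ the result is a dimer path that stays in $Q_c$ and has at most $AT_1$ loops. By \eqref{transl}, the probability that it is such a path and meets $\eta$ is at most $3c_0M\cdot20AT_1/B^d=1/4$. Hence $I_c\ge e^{2\beta}/2\ge1/\delta$, and \eqref{ins} shows that (b) is $\delta$-rare.

\emph{(c) More than $c_0M$ dimer paths visit $Q_c$ and also leave $Q_c^1$.} These paths have $\zeta\ge1$. We use \eqref{count} with $\lambda=(1+\ln\delta^{-1})/(c_0M)$, for which $\sigma\le C\lambda e^{2\beta}\beta/R^2$. For large $R$ the right side of \eqref{count} is at most $e^{|S|}$, and Markov's inequality gives the claim.

\emph{(d) More than $A_1M$ dimer paths visit $Q_c^2$.} Here we use \eqref{count} with $\lambda=1/M$, and take $A_1=Ce^{2\beta}+\ln\delta^{-1}$.

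For the last property we need two definitions. A dimer path is \emph{local} for $c$ if it visits $Q_c$ and stays in $Q_c^1$. Next, let $\eta'$ be a trajectory and $v,x\in Q_c^1$. Condition $\sP$ to lead from $(v,-T)$ to $(x,0)$. Let $\alpha(v,x)$ be the probability of obtaining a dimer path that has at most $AT/2$ loops, stays in $Q_c^2$, and does not meet $\eta'$. We say that $v$ is \emph{blocked} by $\eta'$ if $\alpha(v,x)<1/2$ for more than $B^d/8$ sites $x$. Blocked sites at time $T$ are defined by time reversal, with probabilities $\alpha'(v,x)$. A path $w$ is blocked if $w(-T)$ or $w(T)$ is. Removing atoms from $\eta'$ cannot create blocked sites.

\emph{(e) Neither (a) nor (d) holds, and more than $c_0M$ local paths $w$ are blocked by $\eta-w$.} In this paragraph $C'$ denotes constants that may depend on $A,\beta,R,A_1$, but not on $\tau$.

In the absence of $\eta'$ we have $\alpha\ge3/4$ for small $\tau$. Indeed, the bridge deviates from a straight line by an amount of order $\sqrt T\ll B$, and its number of loops is concentrated near $2zT$. In the presence of $\eta'=\eta-w$, we sum the probability of meeting $\eta'$ over $v$ at fixed $x-v$. By \eqref{transl} the result is at most $20AT\cdot A_1M$. Since $MT=\tau B^d$, at most $C'\tau B^d$ sites are blocked.

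Let the cells of $S$ have mutual distance at least four. A local path of one cell then has no influence on blocking in another. We apply \eqref{del} with one blocked local path per cell, and include in $F$ the bound just found on the number of blocked sites. For each cell and given endpoints, the integral is at most
\begin{equation}\label{blockker}
e^{2\beta}\,C'\tau B^d\,\sup p_{T_1-T}\,\sup p_{T_1+T}\le C'\tau B^{-d}.
\end{equation}
The endpoints lie in $Q_c^1$. By the Schwarz inequality and \eqref{dens} with $\lambda=C/M$,
\begin{equation}
\Big(\sum_X\|b_X\Psi\|\Big)^2\le(CB^d)^{|S|}\Big\langle\prod_{c\in S}\sum_{x\in Q_c^1}n_{2,x}\Big\rangle\le(CB^dM)^{|S|}.
\end{equation}
Markov's inequality now bounds the probability of (e) on all of $S$ by $(C'\tau/c_0)^{|S|}$. A general $S$ contains a separated subset of size at least $|S|/7^d$. Hence (e) is $\delta$-rare for small $\tau$.

In sum, a cell with none of the properties (a)--(e) has at least $c_0M$ local paths that are not blocked by the other atoms, while at most $A_1M$ dimer paths visit $Q_c^2$.

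\section{Long Wavelength Limit: Dimer Long-Range Order}
\label{sec:long}

We now turn these local estimates into a lower bound on $\langle b_x^\dag b_y\rangle$ for distant sites. We construct a random configuration $X$ that is typical for the ground state both when a dimer is added at $x$ and when one is added at $y$. For this we select a few dimers in each cell, choose a random route between the two ends, and shift one dimer per cell along it. From here on, constants $C_1$ may depend on all the constants of Sec.~\ref{sec:supply}, including $\tau$. They do not depend on the integers $q,q'$ introduced below, nor on $m$, $\varepsilon$ or $L$.

\subsection{Mobile Dimers}
\label{sec:mobile}

A dimer path on $[-T,T]$ is \emph{allowed} if it has at most $AT$ loops and stays within $6B$ of its starting point. It is a \emph{candidate} for $c$ if, in addition, both of its ends lie in $Q_c^1$. A cell with none of the properties (a)--(e) has at most $A_1M$ candidates, and at least $c_0M$ of them are not blocked.

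We go through the cells in a fixed order and draw $q'$ candidates in each, stopping early if none is available. Each draw is uniform among those candidates whose two ends are at least $r_0=M^{1/2d}$ away from the corresponding ends of all earlier draws. This restriction excludes at most $Cq'\sqrt M\le c_0M/2$ candidates. In a cell with none of (a)--(e), each draw is therefore unblocked with conditional probability at least $c_0/2A_1$. Given $q$, we choose $q'$ so that fewer than $q$ draws are unblocked with conditional probability at most $\delta$.

All atoms that were not drawn are called obstacles. If a drawn dimer is blocked by the obstacles, we add it to them, and we repeat this until no such dimer remains. The remaining drawn dimers are \emph{mobile}. A drawn dimer that was not blocked by all other atoms is certainly mobile. We call a cell \emph{open} if it has at least $c_0M$ candidates and at least $q$ mobile dimers, and closed otherwise. Being closed is then $\delta'$-rare, with $\delta'\to0$ as $\delta\to0$.

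Let $\mathcal E$ record the draws, identified by their endpoints, and the whole trajectory except for the mobile paths in $(-T,T)$. For a mobile dimer $p$, let $P_p$ be the normalized restriction of $\W$ to allowed paths with the given ends that do not meet the obstacles. Replace the mobile paths by other such paths that do not meet each other. This changes neither the endpoints of the candidates, nor the probability of the draws, nor any step in the enlargement of the obstacles. Thus $\mathcal E$ determines which cells are open. By \eqref{fact}, the conditional law $\PP_{\mathcal E}$ of the mobile paths is $\prod_pP_p$, conditioned on no two paths meeting.

For a mobile dimer $p$ of the cell $c$, with ends $v$ and $v'$, call $x\in Q_c^1$ \emph{admissible} if $\alpha(v,x)\alpha'(v',x)\ge1/4$ with respect to the obstacles. All but $B^d/4$ sites of $Q_c^1$ are admissible. For these sites the local limit theorem gives
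\begin{equation}\label{spread}
P_p\big(w(0)=x\big)\ge\frac{p_T(v,x)\,p_T(x,v')}{4\,p_{2T}(v,v')}\ge\frac1{C_1B^d}.
\end{equation}

The same estimate shows that the normalization of $P_p$ is at least $e^{2mT}/C_1B^d$. Hence the first half of the path has density at most $C_1$ relative to $\sP$ started at $v$. The same holds for the second half, run backward from $v'$. Two dimers can meet only if their positions come within distance two. For two independent walks that start $r_0$ apart, this has probability at most $Cr_0^{2-d}$. Therefore, for $p\ne p'$,
\begin{equation}\label{meet}
(P_p\otimes P_{p'})(\text{the paths meet})\le C_1r_0^{2-d},
\end{equation}
which tends to zero with $m$.

\subsection{Random Routes}
\label{sec:routes}

Let $L'$ be the number of cells per side, and let $a,b$ be cells with $0<|a-b|\le L'/10$. A \emph{route} $\Gamma$ is a self-avoiding nearest-neighbour path of open cells from $a$ to $b$. For two routes put $\Omega=\sum_{c\in\Gamma,\,\tilde c\in\tilde\Gamma}e^{-|c-\tilde c|}$. We show that there is $\omega=\omega(d)>0$ with the following property, for small $\delta'$ and large $L'$. With probability at least $1/2$ over $\mathcal E$, there is a law on routes under which two independent samples satisfy
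\begin{equation}\label{route}
\E_{\Gamma,\tilde\Gamma}\,e^{\omega\Omega}\le8 .
\end{equation}

We use two known facts. The first is Theorem 1.1 of Ref.~\cite{BPP}: there is an integer-valued process $V_j$ with $V_0=0$ and steps $\pm1$, such that $\PP(V_{j+k}=v\,|\,V_0,\dots,V_j)\le Ck^{-3/4}$. The second is Kesten's theorem \cite{Timar}. Call two points of $\mathbb Z^d$ $*$-adjacent if their distance in the maximum norm is one, and let $\mathcal C$ be finite and $*$-connected. Consider the points $*$-adjacent to $\mathcal C$ that are joined to infinity by a nearest-neighbour path avoiding $\mathcal C$. These points form a nearest-neighbour connected set.

Assume that the largest coordinate difference of $a$ and $b$ is the first one, and call it $l$. Let $\mathbf V$ have independent copies of $V$ as its second and third coordinates, and zeros elsewhere. We define a base path $\gamma$ through the points
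\begin{equation}
a+\lfloor j(b-a)/l\rfloor+\mathbf V_{\min(j,\,l-j)},\qquad j=0,\dots,l,
\end{equation}
joined by pieces of bounded length. For two independent base paths put
\[
\Omega_0=\sum_{c\in\gamma}e^{-\mathrm{dist}(c,\tilde\gamma)/2}+\sum_{c\in\tilde\gamma}e^{-\mathrm{dist}(c,\gamma)/2}.
\]
Both paths are Lipschitz graphs over the first coordinate, so $\Omega_0\le C\sum_je^{-c_d|\mathbf V_j-\tilde{\mathbf V}_j|}$. Given $\tilde{\mathbf V}$ and the past of $\mathbf V$, the expected remainder of this sum is at most $C(1+\sum_kk^{-3/2})$. The $r$th moment of $\Omega_0$ is thus at most $r!\,C^r$, and $\E\,e^{\omega_1\Omega_0}\le2$ for some $\omega_1(d)>0$.

We next avoid the $*$-connected clusters of closed cells. There are at most $C^k$ $*$-connected sets of size $k$ through a given cell. Hence, with probability at least $3/4$, all clusters have size below $L'/100$, and none contains or encloses $a$ or $b$. On this event the construction takes place in a box of side less than $L'/2$, which we regard as part of $\mathbb Z^d$. Whenever $\gamma$ hits a cluster, we follow the boundary given by Kesten's theorem to the point after the last visit of $\gamma$ to that cluster. Erasing cycles leaves a route $\Gamma$.

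Call the open cells of $\gamma$, and the clusters that it hits, its units. Each cell of $\Gamma$ is within distance one of a unit. We charge each term $e^{-|v-\tilde v|}$ of $\Omega$ to the larger of the two units involved. If this is a unit $\mathcal C$ of $\gamma$ and $c\in\mathcal C\cap\gamma$, then $|v-\tilde v|\ge\mathrm{dist}(c,\tilde\gamma)-2|\mathcal C|$. The total charge of $\mathcal C$ is therefore at most
\begin{equation}
C|\mathcal C|\min\big\{1,\;e^{|\mathcal C|-\mathrm{dist}(c,\tilde\gamma)/2}\big\},
\end{equation}
and likewise for the units of $\tilde\gamma$. The open cells contribute at most $C\Omega_0$. For a cluster, let $Q(\mathcal C)$ be the sum of these bounds for the two paths. Distinct clusters are disjoint, so at fixed base paths
\begin{equation}
\E\prod_{\text{clusters}}e^{\omega Q(\mathcal C)}\le\exp\sum_{\mathcal C}\delta'^{\,|\mathcal C|}\big(e^{\omega Q(\mathcal C)}-1\big)\le e^{C\omega\Omega_0}
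\end{equation}
for small $\delta'$ and $\omega\le1$. For $C\omega\le\omega_1$, the average of $e^{\omega\Omega}$ over $\mathcal E$ and both paths, restricted to the above event, is at most $2$. Markov's inequality gives \eqref{route}. This fixes $\delta'$, and with it $\delta$ and all constants of Sec.~\ref{sec:supply}.

\subsection{Transport along a Route}
\label{sec:transport}

Fix $\mathcal E$ such that \eqref{route} holds. We draw a route $(c_j)_{j=0}^k$ from $a$ to $b$, and in each of its cells a uniformly chosen mobile dimer $p_j$. Put $I=\{p_0,\dots,p_k\}$, and let $\mathcal M$ be the set of all mobile dimers. We introduce the following independent variables.
\begin{itemize}
\item For $p\in\mathcal M$, a path $\xi_p$ with law $P_p$.
\item For $0\le j\le k+1$, a triple $\phi_j=(x_j,w_j,w'_{j-1})$. The site $x_j$ is uniform among the sites of $Q_{c_j}$ that are admissible for both $p_j$ and $p_{j-1}$. There are at least $B^d/2$ of these. The paths $w_j$ and $w'_{j-1}$ have the laws $P_{p_j}$ and $P_{p_{j-1}}$, conditioned to be at $x_j$ at time zero. We set $c_{k+1}=b$, and omit the entries that refer to $p_{-1}$ or $p_{k+1}$.
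\end{itemize}
Let $Y$ consist of the $\xi_p$ with $p\notin I$ and the $w_j$. Let $Y'$ consist of the same $\xi_p$ and the $w'_j$. Two variables are in \emph{conflict} if their paths meet in $Y$ or in $Y'$. Two variables $\xi_p,\xi_{p'}$ are always said to be in conflict if their paths meet. We denote by $\pi_I$ the law of the family $\mathcal M_I=\{\xi_p\}_{p\notin I}\cup\{\phi_j\}$, conditioned on no conflict.

At time zero the chosen dimers sit at $x_0,\dots,x_k$ in $Y$, and at $x_1,\dots,x_{k+1}$ in $Y'$. Including the obstacles, the two configurations at time zero are thus
\begin{equation}\label{shift}
X+2_{x_0}\qquad\text{and}\qquad X+2_{x_{k+1}},
\end{equation}
with the same $X$. Here $2_x$ denotes a dimer on a site that is empty in $X$.

Let $f_I$ be the density of $(Y,x_{k+1})$ under $\pi_I$, relative to the product of $\PP_{\mathcal E}$ and the uniform law on $Q_b$. We now bound the overlap of $f_I$ with the density $f_{\tilde I}$ of a second, independent choice, whose variables are $\tilde\phi_j$. For a family $\mathcal U$ of variables, let $Z(\mathcal U)$ be the probability of no conflict within it. We declare no conflicts between the $\phi_j$ and the $\tilde\phi_j$.

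By \eqref{spread}, the law of $w_j$ has density $g_j\le C_1$ relative to $P_{p_j}$. The law of $x_{k+1}$ has density $g_{k+1}\le2$ relative to the uniform law. The density $f_I$ equals $Z(\mathcal M)/Z(\mathcal M_I)$, times $\prod_jg_j$, times the conditional probability of no conflict in $\mathcal M_I$ given $(Y,x_{k+1})$.

Call $\tilde\phi_j$ \emph{tied} if $\tilde p_j\in I$, or if it is the last variable of its route. In the integral of $f_If_{\tilde I}$ we bound the factors $\tilde g_j$ of tied variables by $C_1$, and drop their conflicts. We also drop the conflicts of the $\phi_j$ with dimers of $\tilde I$, and of the $\tilde\phi_j$ with dimers of $I$. This leaves
\begin{equation}\label{overlap}
\int f_If_{\tilde I}\le C_1^{1+|I\cap\tilde I|}\,\frac{Z(\mathcal M)\,Z(\mathcal N)}{Z(\mathcal M_I)\,Z(\mathcal M_{\tilde I})},
\end{equation}
where $\mathcal N$ consists of the $\xi_p$ with $p\notin I\cup\tilde I$, the $\phi_j$, and the untied $\tilde\phi_j$.

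The ratio is controlled by a cluster expansion. Each variable can conflict only with variables in cells at bounded distance, and hence with at most $D=Cq'$ others. By \eqref{spread} and \eqref{meet}, each conflict has probability at most $\delta_1=C_1r_0^{2-d}$. Expand the product of the indicators of no conflict into connected graphs. A connected graph on $r\ge2$ variables contains at least $r/4D$ disjoint edges, and these represent independent events. A polymer of $r$ variables thus has weight at most $(2^D\delta_1^{1/4D})^r$ in modulus. For small $m$ the Koteck\'y-Preiss theorem \cite{KP} applies, and gives
\begin{equation}\label{cluster}
\ln Z(\mathcal U)=\sum_{\mathcal B\subset\mathcal U}\varphi(\mathcal B),\qquad\sup_v\sum_{\mathcal B\ni v}|\varphi(\mathcal B)|\,e^{\mathrm{diam}\,\mathcal B}\le\vartheta .
\end{equation}
Here $\varphi$ does not depend on $\mathcal U$, diameters are measured in cells, and $\vartheta\to0$ as $m\to0$.

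Let $\mathcal A$ consist of the $\xi_p$ with $p\in I$, the $\phi_j$, and the tied $\tilde\phi_j$. Let $\tilde{\mathcal A}$ consist of the $\xi_p$ with $p\in\tilde I$ and the $\tilde\phi_j$. These variables lie on $\Gamma$ and $\tilde\Gamma$ respectively. If $\mathcal B$ avoids $\tilde{\mathcal A}$, it lies in $\mathcal M$ exactly when it lies in $\mathcal M_{\tilde I}$, and in $\mathcal N$ exactly when it lies in $\mathcal M_I$. Its contribution to the ratio in \eqref{overlap} then cancels. The same holds, with $I$ and $\tilde I$ exchanged, if $\mathcal B$ avoids $\mathcal A$. Only sets that touch both routes remain, and by \eqref{cluster} the ratio is at most $e^{C\vartheta\Omega}$.

In a common cell the two routes choose the same dimer with probability at most $1/q$. Averaging $C_1^{|I\cap\tilde I|}$ over these choices gives at most $e^{C_1\Omega/q}$. We choose $q$ large, and then $m$ small, so that $C_1/q+C\vartheta\le\omega$. Let $f$ be the average of $f_I$ over the route and the chosen dimers. Then \eqref{route} yields
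\begin{equation}\label{second}
\int f^2\le\Xi:=8C_1 ,
\end{equation}
independently of the distance between $a$ and $b$. By symmetry the same bound holds for the averaged density $f'$ of $(Y',x_0)$.

We can now conclude. Under the averaged law, $f(Y,x_{k+1})$ has mean at most $\Xi$, and so does $f'(Y',x_0)$. With probability at least $1/2$, both are therefore at most $4\Xi$. Let $\pi(X,x,y)$ be the law of $(X,x_0,x_{k+1})$ restricted to this event, and integrated over those $\mathcal E$ for which \eqref{route} holds. Its total mass is at least $1/4$.

On this event, the law of $(\mathcal E,Y,x_{k+1})$ is at most $4\Xi$ times the original ground state law, multiplied by the uniform law on $Q_b$. The value $(X,x,y)$ requires that $\eta_0=X+2_x$, and that the dimer at $x$ was drawn for the cell $a$, which has at least $c_0M$ candidates. Given $\eta$, such a draw has probability at most $2q'/c_0M$. Hence
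\begin{equation}
\pi(X,x,y)\le\frac{8\Xi q'}{c_0MB^d}\,\Psi(X+2_x)^2 ,
\end{equation}
and the same holds with $y$ in place of $x$. Taking the geometric mean and summing, we find
\begin{equation}
\sum_{x\in Q_a,\,y\in Q_b}\langle b_x^\dag b_y\rangle\ge\sum_{X,x,y}\Psi(X+2_x)\Psi(X+2_y)\ge\frac{c_0}{32\,\Xi q'}\,mB^{2d}.
\end{equation}
This holds for a fixed positive fraction of all pairs of cells, and the other pairs contribute nonnegative terms. Since $a_x^2=\sqrt2\,b_x$, we obtain $\rho_2\ge c_*m$. The Schwarz inequality gives $\rho_2\le\bar n+O(L^{-d})$, and the upper bound on $\bar n$ was shown in Sec.~\ref{sec:density}. After decreasing $c_*$, this proves (II).

\section{Atomic Superfluid near Maximal Filling}
\label{sec:ASF}

Statement (III) follows from the same argument, with single holes in place of dimers. We describe the three points that change.

Let $|k\rangle$ now denote the state with $k$ holes, so that $n_{1,x}$, $n_{2,x}$ and $N_\theta$ refer to holes. Let $h=a^\dag=\sqrt2\,|0\rangle\langle1|+|1\rangle\langle2|$. In units with $2J=1$, and up to a constant,
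\begin{equation}
H=\sum_{\langle xy\rangle}\Big[k_x+k_y-\tfrac12(h_x^\dag h_y+h_y^\dag h_x)\Big]-\sum_x(m\,k_x+u\,n_{2,x}),\qquad0\le u\le m/2 .
\end{equation}
An isolated hole has weight $e^{ms_1}\sP$, where $\sP$ is the simple random walk. Its jumps play the role of loops, and there are no defects.

\emph{Density.} We apply the channel $\D$ directly to $H$, and put $b=|0\rangle\langle1|$. Consider the difference between a bond term and its image. With one hole on the bond it equals
\begin{equation}\label{onehole}
(1-\chi_x\chi_y)(b_x-b_y)^\dag(b_x-b_y)+\chi_x(\chi_y-\chi_x)\,n_{1,x}+\chi_y(\chi_x-\chi_y)\,n_{1,y}.
\end{equation}
With two, three or four holes on the bond, its diagonal part is $2\theta_x$, $3\theta_x$ or $4\theta_x$. Its hopping part has norm $3\theta_x/2$, $\theta_x$ or zero. These values hold up to relative errors $O(\theta_0+1/B)$, so in these sectors the difference is at least $\theta_x/4$.

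In all sectors it therefore dominates $c_d\,\theta_x[(b_x-b_y)^\dag(b_x-b_y)+n_{2,x}+n_{2,y}]$ plus the last two terms of \eqref{onehole}. Those terms sum to $\sum_x\chi_x\Delta\chi_x\,n_{1,x}$. Inequality \eqref{dyson} holds with $n_1$ in place of $n_2$, and $\kappa_{xy}\le C(k_x+k_y)$. We thus recover \eqref{bare}, and with it \eqref{dens}.

\emph{Removal.} We label the holes. Relative to free bosons, a jump carries a factor $1/2$ if it leaves a shared site, and a factor $1/2$ if it enters an occupied site. Triple occupation is forbidden. Removing a labelled path can only increase these factors. The attraction gains at most $e^{2uT_1}\le e^\beta$ per removed path.

Hence \eqref{del} holds for all hole paths, with $b_X$ replaced by a product of standard Bose annihilation operators and with an extra factor $e^{k\beta}$. The bound \eqref{count} follows with $e^{3\beta}$ in place of $e^{2\beta}$ in \eqref{sigma}. Equations \eqref{fact} and \eqref{ins} concern paths that meet no others, and are unchanged.

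\emph{Supply.} For (a), we count the paths that visit $Q_c^2$ and have more than $AT'$ jumps in $[-T',T']$. We use \eqref{count} with $\lambda=1+\ln\delta^{-1}$. For large $R$ the Schwarz inequality shows that $\sigma$ is exponentially small in $T$. Thus $C\sigma M\le1$ for small $m$, and (a) is $\delta$-rare. Properties (b)--(d) are treated as before.

In (e), we also call a local path blocked if it meets another hole during $[-T,T]$. By \eqref{transl}, the additional contribution to \eqref{blockker} is at most
\[
e^{3\beta}\,(\sup p_{T_1-T})^2\cdot20AT\cdot A_1M\le C'\tau B^{-d}.
\]
Finally, we require that a candidate meet no other hole during $[-T,T]$. This requirement is preserved under the replacements of Sec.~\ref{sec:mobile}.

Sec.~\ref{sec:long} now applies as written, and gives $L^{-2d}\sum_{x,y}\langle b_x^\dag b_y\rangle\ge c_*m$. Since $\Psi\ge0$, we have $\langle a_y^\dag a_x\rangle=\langle h_x^\dag h_y\rangle\ge2\langle b_x^\dag b_y\rangle$ for $x\ne y$. Together with \eqref{dens} and $\rho_1\le2(2-n)+O(L^{-d})$, this proves (III).

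\section{Conclusion}
\label{sec:concl}

We have proved that the three-body constrained attractive Bose-Hubbard model has a dimer superfluid ground state in three and more dimensions. In this phase the dimers have long-range order, although their motion arises only from virtual dissociation, and atomic correlations decay exponentially. Near maximal filling we have also proved atomic superfluidity at weak attraction. Along any path in the $(\mu,U)$ plane that joins these two regions, the atomic condensate must disappear, and it is absent throughout $|U|>8Jz$. The two phases on which the phase diagram of Ref.~\cite{Diehl} is built, and a transition between them, are thus properties of the exact ground state.

Our statements on long-range order hold at fixed chemical potential and for dilute dimers, di-holes or holes. The threshold $\varepsilon_0(m)$ supplied by the proof is very small. We have not determined the order of the transition, nor excluded intermediate phases. The square lattice also remains open, as does the vicinity of $n=1$, where Ref.~\cite{Diehl} predicts an Ising critical point and a near degeneracy with charge density wave order.

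\end{document}
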